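\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[square,comma]{natbib}

\newcommand{\boldheader}[1]{\smallskip\noindent{\bf\boldmath #1:}\quad}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\ec}{\mathrm{OPT}_{\mathrm{2EC}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\prove{\par\noindent{\bf Proof:}\quad}
\def\qedbox{\hspace*{\fill}$\Box$\par\vskip0.5em}

\begin{document}

\title{{\huge Fewer Edges by Safer Deletions:}\\[3mm]
\Large 7/6 for two-edge-connected subgraphs of subcubic graphs,\\
and a tight 8/7 for the fractionally Hamiltonian ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smallest 2-edge-connected spanning subgraphs, and the integrality ratio of
their LP relaxation, in graphs of maximum degree three. This class contains the
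worst examples known for unit weights.

We give a combinatorial algorithm whose solution has at most $7/6$ times as many edges as the LP value.
The previous bound was $5/4$. In particular, the six-fifths conjecture holds
for unweighted subcubic graphs. If the LP value equals the number $n$ of vertices,
we find a solution with at most $(8n-2)/7$ edges, and this is best possible for
every $n\equiv 2 \pmod 7$. The ratio $8/7$, which matches the known lower bound,
also holds whenever an optimum LP solution is half-, third-, or quarter-integral.

Both results follow from one theorem on cubic graphs with prescribed edges. Its proof
deletes edges inside a minimal side of a 3-cut, guided by a potential function
that counts the leaves of the prescribed subgraph.

\medskip\noindent
{\bf keywords:} 2-edge-connected subgraph, subcubic graph, integrality ratio,
six-fifths conjecture, approximation algorithm.
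\end{abstract}

\section{Introduction}

A Hamiltonian circuit is a 2-edge-connected spanning subgraph with as few edges as one can hope for.
Finding a smallest 2-edge-connected spanning subgraph is therefore a relaxation of the
graphic TSP, and the two problems share their basic linear program.
How good is this linear program?
For unit weights, \cite{SV14} proved that its integrality ratio is at most $\frac43$,
and noted a lower bound of $\frac98$. The lower bound has since been raised to $\frac87$.
Both examples have maximum degree three, and such graphs are the topic of this paper.

\boldheader{Notation and Terminology}
Graphs are undirected and may have parallel edges. Loops occur only where we say so.
For $\emptyset\ne U\subset V(G)$, the {\em cut} $\delta(U)$ consists of the edges leaving $U$.
It is a {\em $k$-cut} if it has $k$ edges.
We write $G[U]$ for the induced subgraph, and $G/U$ for the graph in which $U$ is
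contracted to one vertex and the edges inside $U$ are removed.
A graph is {\em cubic} if all degrees are three, and {\em subcubic} if they are at most three.
To {\em suppress} a vertex of degree two means to replace it and its two edges by one edge.
A {\em 2ECSS} is a 2-edge-connected spanning subgraph.

\boldheader{Problems}
Given a 2-edge-connected graph $G$ with at least two vertices, we look for a 2ECSS with
the minimum number $\ec(G)$ of edges. The relaxation is
$$\lp(G):=\min\left\{x(E(G)) : x\in\mathbb{R}_{\ge0}^{E(G)},\ x(\delta(U))\ge2
\mbox{ for all }\emptyset\ne U\subset V(G)\right\}.$$
We have $|V(G)|\le\lp(G)\le\ec(G)$, and we call $G$ {\em fractionally Hamiltonian} if
$\lp(G)=|V(G)|$. The {\em unit integrality ratio} of a class of graphs is the supremum of
$\ec(G)/\lp(G)$ over the class.
In subcubic graphs, 2-edge-connectivity and 2-vertex-connectivity coincide, so our results apply to both.

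\boldheader{Previous Results}
The problem is APX-hard already for subcubic graphs (\cite{CKK02}).
For general graphs, the approximation ratios $\frac32$ of \cite{KV94} and
$\frac{17}{12}$ of \cite{CSS01} were followed by the $\frac43$ of \cite{SV14}.
A recent series of papers reached
$\frac{118}{89}+\epsilon$ (\cite{GGJ22}), $\frac54$ (\cite{BGG24}), slightly less than
$\frac54$ (\cite{HLL25}), and $\frac{59}{48}+\epsilon$ (\cite{Jab26}).
These later guarantees compare with $\ec(G)$, and they do not bound the integrality ratio.

For arbitrary weights, and with doubling of edges allowed, \cite{CR98} conjectured that the
integrality ratio is at most $\frac43$. \cite{ABE06} proved a lower bound of $\frac65$ and
conjectured that this is the truth. This is the {\em six-fifths conjecture}.

The closest earlier work is that of \cite{BFS16}. They gave a $\frac54$-approximation
algorithm for subcubic graphs, and showed that the unit integrality ratio of this class
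lies between $\frac87$ and $\frac54$.
More is known without vertices of degree two.
For 3-edge-connected cubic graphs, \cite{BIT13} obtained $\frac65$, and a convex
decomposition of \cite{Leg17} implies $\frac76$.
\cite{Tak16} obtained $\frac76$ for bipartite cubic graphs.
All these cubic graphs are fractionally Hamiltonian.

\boldheader{Our results and methods}
For every 2-edge-connected subcubic graph $G$ we find a 2ECSS with at most
$\frac76\lp(G)-\frac13$ edges in polynomial time (Theorem~\ref{thm:76}).
If $G$ is fractionally Hamiltonian and has $n$ vertices, we find one with at most $\frac{8n-2}{7}$ edges
(Theorem~\ref{thm:87} and Corollary~\ref{cor:ham}), and this bound is attained.
Theorem~\ref{thm:87} gives the ratio $\frac87$ also for half-, third-, and quarter-integral optima.

These results fall short of the general question.
They do not improve the unit integrality ratio for graphs of arbitrary degree, nor any bound for the TSP.
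For subcubic graphs, the interval between $\frac87$ and $\frac76$ remains open,
but only for LP solutions with very small entries.

\medskip
Edges in 2-cuts belong to every solution. By splitting along the 2-cuts we are led to
3-edge-connected cubic graphs in which some edges are prescribed.
The central assertion (Theorem~\ref{thm:main}) is that
{\em if $m$ edges are not prescribed, then at most $\frac{1}{21}(14m+w-3)$ of them are needed}.
Here $w$ is a weighted count of the leaves and the bridgeless components of the prescribed subgraph.
Counting these objects is the classical lower bound for augmentation (\cite{ET76}), but we use
the count in an upper bound.

The proof deletes an edge, prescribes the edges next to it, and suppresses its endpoints.
This operation, and the gluing along 3-cuts, are standard for cubic graphs; for the present
problem they were used by \cite{BL15}. What is new here is the potential function, and the
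choice of the edge that goes with it. Section~\ref{sec:tools} prepares the tools, and
Section~\ref{sec:main} proves the central assertion.
Section~\ref{sec:lb} relates it to the LP, and Section~\ref{sec:alg} contains the algorithms.

\boldheader{Preliminaries}
A {\em fractional 2ECSS} is a feasible solution $x$ of the above LP with $x_e\le1$ for all edges $e$.
The following is known (see \cite{New20}).

\begin{proposition}\label{prop:box}
Every 2-edge-connected graph $G$ has a fractional 2ECSS $x$ with $x(E(G))=\lp(G)$.
\end{proposition}

\prove
Take an optimum solution minimizing $\sum_e\max\{0,x_e-1\}$, and suppose $x_e>1$ for $e=uv$.
By optimality, $e$ lies in a cut $\delta(U)$ of value 2, say with $u\in U$.
If $U'$ is another such set, then
$$x(\delta(U\setminus U'))+x(\delta(U'\setminus U))\ \le\ x(\delta(U))+x(\delta(U'))-2x_e\ <\ 2,$$
so $U'=U$. The cut $\delta(U)$ has another edge $f$, and $x_f<1$.
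Moving a little value from $e$ to $f$ contradicts the choice of $x$.
\qedbox

\begin{proposition}\label{prop:glue}
Let $F$ be a graph and $\emptyset\ne S\subset V(F)$ with $|\delta(S)|\le3$.
If $F/S$ and $F/(V(F)\setminus S)$ are 2-edge-connected, then so is $F$.
\end{proposition}

\prove
If $F[S]$ were disconnected, one of its components would be left by at most one edge.
So $F[S]$ is connected, and so is $F[V(F)\setminus S]$.
A cut that splits both sets has an edge in each of them.
Every other cut is a cut of one of the two contracted graphs.
\qedbox

\section{Prescribed Edges}\label{sec:tools}

\begin{definition}
An {\em instance} $(H,\Phi)$ consists of a 3-edge-connected cubic graph $H$ and a set
$\Phi\subseteq E(H)$. The edges of $\Phi$ are {\em fixed}, and the others are {\em free}.
A {\em solution} is a 2ECSS of $H$ that contains $\Phi$. Its {\em cost} is the number of its free edges.
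\end{definition}

A vertex is {\em isolated} if it has no fixed edge, a {\em tip} if it has exactly one, and
{\em saturated} if it has at least two. A saturated vertex with three fixed edges is {\em full}.
Isolated vertices and tips are called {\em open}.

\subsection{Leaves and weights}

By {\em components} we now mean those of the graph $(V(H),\Phi)$.
Deleting the bridges of this graph splits it further into {\em blobs}.
Thus a blob is a single vertex or induces a 2-edge-connected subgraph of $(V(H),\Phi)$.
The blobs of a component are the nodes of a tree, the {\em bridge tree}.
A blob is a {\em leaf} if exactly one fixed edge leaves it.

The {\em weight} of a blob is 3 if no fixed edge leaves it, 1 if it is a leaf, and 0 otherwise.
Let $w(\Phi)$ be the total weight of all blobs.
For example, an isolated vertex has weight 3, and a tip has weight 1.
Subdividing a fixed edge does not change $w(\Phi)$.
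The {\em gain} of adding some edges to $\Phi$ is the amount by which $w(\Phi)$ decreases.
It can be negative.

\begin{lemma}\label{lem:gain}
Let $g$ be the gain of adding an edge $pq$ to $\Phi$; this need not be an edge of $H$, and it may be a loop.
\begin{itemize}
\item[{\rm (a)}] We always have $g\ge-1$.
\item[{\rm (b)}] If $p$ and $q$ are in different components, then each isolated vertex among
them contributes 2 to $g$, each tip contributes 1, and $g$ is at least the sum of these contributions.
\item[{\rm (c)}] If $p$ is a tip, $q$ is in the same component, and the path between their blobs in the
bridge tree has an interior node of degree at least three, then $g\ge1$.
This applies whenever $p$ and $q$ are two tips of a component with at least three leaves.
\item[{\rm (d)}] Let $P$ be a component that is a path and contains neither $p$ nor $q$.
Joining the two endpoints of $P$ to $p$ and $q$, respectively, has gain $g+3$ if $P$ is a single vertex,
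and $g+2$ otherwise.
\end{itemize}
\end{lemma}

\prove
If $p$ and $q$ are in different components, the blobs stay the same, and two of them get
one more leaving edge. This implies (b) and $g\ge0$.
If $p$ and $q$ are in the same blob, then $g=0$.

Otherwise the blobs on a path of the bridge tree merge into one blob $B$.
Let $\ell\in\{0,1,2\}$ be the number of leaves among the two extreme nodes of this path.
Then $g$ equals $\ell$ minus the weight of $B$, and at least $2-\ell$ fixed edges leave $B$.
This implies (a). In (c) we have $\ell\ge1$, and at least $3-\ell$ fixed edges leave $B$; hence $g\ge1$.

In (d), the weight of $P$ disappears, and $P$ becomes part of a subdivision of the edge $pq$.
\qedbox

\subsection{Minimal sides}

Suppose that $H$ has at least four vertices. Then $H$ is simple.
A {\em minimal side} is an inclusionwise minimal set $S\subset V(H)$ with $|S|\ge2$ and $|\delta(S)|=3$.
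It exists, because the complement of a single vertex is a candidate.
The edges of $H[S]$ are called {\em inner} edges, and those of $\delta(S)$ {\em boundary} edges.
The endpoints in $S$ of the boundary edges are the {\em boundary vertices}.

\begin{lemma}\label{lem:side}
Let $S$ be a minimal side.
\begin{itemize}
\item[{\rm (a)}] Every nonempty proper subset $U$ of $S$ with $|\delta(U)|\le3$ is a single vertex.
\item[{\rm (b)}] $H[S]$ is 2-edge-connected, and there are three different boundary vertices.
\item[{\rm (c)}] An inner edge $uv$ lies in no 3-cut other than $\delta(u)$ and $\delta(v)$.
\item[{\rm (d)}] If $H[S]$ contains a triangle, or two boundary vertices are adjacent, then $H[S]$ is a triangle.
\end{itemize}
\end{lemma}

\prove
(a) holds by minimality. If at most one edge joined the two parts of a partition
$S=S_1\cup S_2$, then $|\delta(S_1)|+|\delta(S_2)|\le5$, which is impossible.
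So $H[S]$ is 2-edge-connected, and every vertex of $S$ has at least two inner edges. This is (b).

For (c), let $\delta(U)$ be a 3-cut containing $uv$. If $U$ or its complement is contained in $S$, apply (a).
Otherwise $U$ and $S$ cross. In a cubic graph $|\delta(X)|$ and $|X|$ have the same parity, so $|S|$ is odd.
After complementing $U$ if necessary, $|S\cap U|$ is even, and so $|\delta(S\cap U)|\ge4$.
Then $|\delta(S\cap U)|+|\delta(S\cup U)|\ge7$, contradicting submodularity.

A triangle is left by three edges. If $p$ and $q$ are adjacent boundary vertices, then
$S\setminus\{p,q\}$ is left by three edges. So (d) follows from (a).
\qedbox

\subsection{How to make an instance smaller?}

For an instance with $m$ free edges let
$$\beta(H,\Phi)\ :=\ 14m+w(\Phi)-3.$$
A {\em reduction} consists of an instance $(H',\Phi')$ with fewer vertices, and a rule that
turns each of its solutions into a solution of $(H,\Phi)$, increasing the cost by at most some number $j$.
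The {\em profit} of the reduction is
$$\beta(H,\Phi)-\beta(H',\Phi')-21j.$$

We use two kinds of reductions. One is the contraction of a minimal side $S$.
The graph $H/S$ is again cubic and 3-edge-connected, and each of its solutions contains at least two
boundary edges. We will extend such solutions into $S$ by Proposition~\ref{prop:glue}.
The other is to {\em delete} a free inner edge $uv$.
By this we mean: remove $uv$, fix all other edges at $u$ and $v$, and suppress $u$ and $v$.
The two resulting edges are fixed.

\begin{lemma}\label{lem:delete}
Deleting a free inner edge $e$ is a reduction with profit $14-7j+g$, where $j$ is the number of
free edges adjacent to $e$, and $g$ is the gain of fixing them.
\end{lemma}

\prove
Let $e=uv$. Suppose that the resulting cubic graph $H'$ has a cut with at most two edges.
Put each of $u$ and $v$ on the side of one of its two remaining neighbors.
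This yields a cut of $H$ with equally many edges, and possibly $e$ in addition.
So it is a 3-cut containing $e$, with at least two vertices on each side.
This contradicts Lemma~\ref{lem:side}(c).

A solution of the new instance extends by subdividing the two new edges, and its cost
increases by $j$. The value of $\beta$ decreases by $14(j+1)+g$.
\qedbox

\section{The Deletion Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Every instance $(H,\Phi)$ has a solution whose cost $k$ satisfies
$$21k\ \le\ \beta(H,\Phi),$$
with strict inequality if no vertex is full. Such a solution can be found in polynomial time.
\end{theorem}

Call a reduction {\em good} if its profit is positive, or if its profit is zero and it does not
lead from an instance without full vertices to an instance with a full vertex.

\begin{lemma}\label{lem:good}
Every instance with at least four vertices has a good reduction, and one can be found in polynomial time.
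\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}\quad
If $H$ has two vertices, it consists of three parallel edges.
For $|\Phi|=0,1,2,3$ we have $k=2,1,0,0$ and $\beta=45,27,14,0$, respectively.
So the assertion holds. Otherwise apply Lemma~\ref{lem:good} and induction.
\qedbox

We now prove Lemma~\ref{lem:good}. Let $S$ be a minimal side; it can be found by testing
all triples of edges. There are seven cases. In each of them we assume that no earlier case applies.

\subsection{Saturated vertices, adjacent tips, and triangles}

\boldheader{Case 1} {\em All inner edges are fixed.}

Contract $S$, and extend solutions by all inner edges. By Lemma~\ref{lem:side}(b), $S$ is contained in a blob.
Hence $\beta$ does not change, and the profit is zero.
If no vertex is full, then all boundary edges are free, and the new vertex is not full either.

\boldheader{Case 2} {\em A free inner edge $uv$ has a saturated endpoint $u$.}

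Delete $uv$. If $v$ is saturated, the profit is 14.
If $v$ is a tip, then $j=1$, and the profit is at least 6 by Lemma~\ref{lem:gain}(a).
If $v$ is isolated, then $j=2$, and the profit is at least 2 by Lemma~\ref{lem:gain}(a) and (d).

\medskip
From now on we have:
\begin{itemize}
\item[(A)] both endpoints of every free inner edge are open.
\end{itemize}

\boldheader{Case 3} {\em A free inner edge $uv$ joins two tips.}

Let $uu'$ and $vv'$ be the other free edges at $u$ and $v$.
The profit of deleting $uv$ is the gain of fixing $uu'$ and $vv'$.
We fix $uu'$ first. Whatever happens then, fixing $vv'$ has gain at least $-1$.

Suppose first that one of the two edges, say $uu'$, is an inner edge. Then $u'$ is open.
If $u'$ is not in the component of $u$, fixing $uu'$ has gain at least 2, and the profit is positive.
If $u'$ is in the component of $u$ but $v$ is not, then $u'$ is a tip, and we interchange the roles of $u'$ and $v$.
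In the remaining case $u,u',v$ are three tips of one component.
Then fixing $uu'$ has gain at least 1 by Lemma~\ref{lem:gain}(c), and the profit is nonnegative.
A component with three leaves contains a full vertex, so the reduction is good.

Now suppose that both are boundary edges. By Lemma~\ref{lem:side}(d), $H[S]$ is a triangle
$uvz$, and $uz$ and $vz$ are fixed.
If $z$ is not full, the path $uzv$ is a component, and the profit is at least 1 by
Lemma~\ref{lem:gain}(a) and (d).
If $z$ is full, then $\{z\}$ is a node of degree three in the bridge tree.
Fixing $uu'$ then has gain at least 1 by Lemma~\ref{lem:gain}(b) or (c).
The profit is nonnegative, and the reduction is good because $z$ is full.

\medskip
From now on we also have:
\begin{itemize}
\item[(B)] every free inner edge has an isolated endpoint.
\end{itemize}

\boldheader{Case 4} {\em $H[S]$ is a triangle.}

If all inner edges are free, then at least two vertices of $S$ are isolated, by (A) and (B).
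Contract $S$. This removes three free edges and decreases the weight by 6.
Given a solution of the new instance, choose two of its boundary edges, and add the path of length two
in $H[S]$ between their endpoints. So $j=2$, and the profit is 6.

Otherwise let $uz$ be a fixed inner edge and $uv$ a free one.
By (A) and (B), $v$ is isolated, and $u$ and $z$ are tips. All boundary edges are free.
Fix the boundary edge at $v$, and contract $S$.
The number of free edges decreases by three. The vertices of $S$ had total weight 5, and the new vertex is a tip,
so the weight decreases by at least 4.
A solution of the new instance contains the boundary edge at $v$ and another one, by symmetry the one at $u$.
Add the path $vzu$. So $j=2$, and the profit is at least 4.

\subsection{Edges away from the boundary}

By Lemma~\ref{lem:side}(d), $H[S]$ now contains no triangle, and no two boundary vertices are adjacent.
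A {\em terminal} is an open boundary vertex whose boundary edge is free.
Let $T$ be the set of terminals, and $U$ the set of the other open vertices in $S$.
All free edges at vertices of $U$ are inner edges.

\boldheader{Case 5} {\em A free edge joins a tip $u\in U$ and an isolated vertex $v\in U$.}

Let $p$ and $q$ be the other two neighbors of $v$. They are in $S$, and they are open.

\boldheader{Claim} We can choose $u$ so that $p$ and $q$ are not the only two leaves of a component.

\smallskip
Suppose that they are the only two leaves of a component $K$. Then both are tips, and $u$ is not in $K$.
If one of them, say $p$, is in $U$, we let $p$ play the role of $u$, and the Claim holds.
So suppose that both are terminals. Then at most one boundary edge is fixed.
Such an edge cannot belong to $K$, for it would be a bridge, and $K$ would have a leaf outside $S$.
Hence $K$ is contained in $S$. Its vertices other than $p$ and $q$ are saturated, and by (A) they have no
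free inner edge. So $uv$ is the only inner edge leaving $K\cup\{v\}$.
This contradicts Lemma~\ref{lem:side}(b), and the Claim follows.

\smallskip
Delete $uv$; here $j=3$. Let $uu'$ be the other free edge at $u$.
By (B), $u'$ is isolated. It differs from $p$ and $q$ because there is no triangle.
By the Claim and Lemma~\ref{lem:gain}(b), (c), and (d), fixing $vp$ and $vq$ has gain at least $3+1$.
After this, fixing $uu'$ has gain 3.
So the profit is at least $14-21+7=0$.
The vertices $u',p,q$ are open, and each receives one fixed edge. Hence none becomes full.

\boldheader{Case 6} {\em A free edge $uv$ joins two vertices of $U$.}

Since Case 5 does not apply, every such edge joins two isolated vertices.
Let $Z$ be the set of isolated vertices in $U$.
It is a proper subset of $S$ with at least two elements, so at least four edges leave $Z$.
They all end in terminals.

\boldheader{Claim} All terminals are isolated.

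\smallskip
Suppose that a terminal $t$ is a tip. It receives at most one edge from $Z$.
So the other two boundary vertices are terminals, and at least three of their four inner edges go to $Z$.
A tip in $U$ would be adjacent to two isolated terminals, which is now impossible. Hence $U=Z$.
Consider the set of all isolated vertices in $S$.
It is left only by the boundary edges of the isolated terminals, and by one inner edge for
each terminal that is a tip. These are at most three edges.
The set contains $u$ and $v$ but not $t$, contradicting Lemma~\ref{lem:side}(a). The Claim is proved.

\smallskip
Thus the four edges adjacent to $uv$ lead to four isolated vertices, which are different because there is no triangle.
Delete $uv$. We have $j=4$ and $g=2(3+2+2)=14$. The profit is zero, and no vertex becomes full.

\subsection{Small sides}

\boldheader{Case 7} {\em Every free inner edge joins a vertex of $U$ to a terminal.}

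\smallskip
First suppose that some $a\in U$ is isolated. Then it is adjacent to three terminals $t_1,t_2,t_3$.
The rest of $S$ is left by three edges, and so it is a single vertex $b$. Thus $H[S]=K_{2,3}$.
We contract $S$, and the new vertex is isolated.
Consider a solution of the new instance; by symmetry it contains the boundary edges at $t_1$ and $t_2$.

If $b$ is saturated, then its three edges are fixed, by (A). Add them, and add $at_1$ and $at_3$.
We obtain the circuit $at_1bt_3$ and the edge $bt_2$, so Proposition~\ref{prop:glue} applies.
Three free edges were removed, the weight decreased from 6 to 3, and $j=2$. The profit is 3.

If $b$ is open, let $i\in\{0,1\}$ be the number of fixed inner edges.
One of the paths $t_1at_3bt_2$ and $t_1bt_3at_2$ contains all of them. Add this path.
Here $6-i$ free edges were removed, the weight decreased by at least 8, and $j=4-i$.
The profit is positive.

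\smallskip
Now suppose that all vertices of $U$ are tips. Every terminal has a free inner edge, so by (B) it is isolated.
Hence the free inner edges form a circuit $C$ of length 4 or 6, which alternates between $T$ and $U$.
The fixed edge at a vertex of $U$ is neither a boundary edge nor a chord of $C$, by Lemma~\ref{lem:side}(d).
For both lengths it follows that $S\setminus V(C)$ is left by exactly three edges.
So it is a single vertex $z$, joined by fixed edges to all vertices of $U$.

Let $C=t_1at_2b$ have length 4, with $T=\{t_1,t_2\}$.
Remove $t_1b$ and $t_2a$. Fix $t_1a$, $t_2b$, and the boundary edges at $t_1$ and $t_2$.
Then suppress $t_1,a,b,t_2$. The resulting graph is $H/S$, and solutions extend by subdividing.
Six free edges have disappeared, and $j=4$.
By Lemma~\ref{lem:gain}(a) and (d), applied at $t_1$ and at $t_2$, the gain is at least 4.
So the profit is positive.

Finally let $C$ have length 6. Then $z$ is full, and all boundary edges are free.
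Let $t',a,t,b$ be consecutive vertices of $C$, with $t,t'\in T$. Delete $at$; here $j=3$.
Fixing $at'$ has gain 3.
No fixed edge leaves $S$, so by Lemma~\ref{lem:gain}(b) and (d), fixing $tb$ and the boundary edge at $t$ has
gain at least $3+1$. The profit is nonnegative, and the reduction is good because $z$ is full.

This completes the proof of Lemma~\ref{lem:good}.
\qedbox

\section{Lower Bounds}\label{sec:lb}

Let $G$ be a 2-edge-connected subcubic graph. We decompose it into instances as follows.
Initially all edges are free. Suppose that there is a 2-cut $\delta(U)=\{ab,a'b'\}$, with $a,a'\in U$.
Replace its edges by the two fixed edges $aa'$ and $bb'$, which may be loops.
This yields two 2-edge-connected graphs, and all degrees are preserved.
Repeat this until no 2-cut is left.

We call the resulting pairs $(H_1,\Phi_1),\ldots,(H_p,\Phi_p)$ the {\em pieces} of $G$.
Each piece is an instance, or a single vertex with one fixed loop.
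The latter kind has a unique solution, of cost zero.
There are $p-1$ splitting steps, and each creates two fixed edges. Hence
\begin{equation}\label{eq:fixed}
\textstyle\sum_{i=1}^p|\Phi_i|\ \le\ 2p-2.
\end{equation}

Let $x$ be a fractional 2ECSS of $G$. It has value 1 on both edges of every 2-cut.
Give the value 1 also to the new edges in each step.
Each of the two new graphs arises by contracting the other side and suppressing the contracted vertex.
So we obtain a fractional 2ECSS of every piece, which we again denote by $x$.
The values $x(\delta(v))$ in the cubic pieces are those in $G$, and the total value is preserved.
Write $x_i$ for the total value of the free edges of piece $i$.

\begin{lemma}\label{lem:pieces}
Let $\gamma\ge0$. Suppose that for every piece we are given a solution whose cost $k_i$ satisfies
\begin{equation}\label{eq:piece}
k_i\ \le\ (1+\gamma)x_i+2\gamma(|\Phi_i|-1).
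\end{equation}
Then we can construct a 2ECSS of $G$ with at most $(1+\gamma)x(E(G))-2\gamma$ edges.
\end{lemma}

\prove
Undo the splitting steps in reverse order, each time replacing $aa'$ and $bb'$ by $ab$ and $a'b'$.
By Proposition~\ref{prop:glue} the result is a 2ECSS of $G$. Its number of edges is
$$\sum_{i=1}^p(|\Phi_i|+k_i)\ \le\ (1+\gamma)\sum_{i=1}^p(|\Phi_i|+x_i)+\gamma\sum_{i=1}^p(|\Phi_i|-2)
\ \le\ (1+\gamma)x(E(G))-2\gamma,$$
using (\ref{eq:fixed}).
\qedbox

If the fixed edges of a piece already form a 2ECSS, we take them as its solution, and (\ref{eq:piece}) holds.
This includes the pieces with one vertex. We call all other pieces {\em proper}.
A proper piece is {\em linear} if its fixed edges form vertex-disjoint paths.

Consider a proper piece $(H,\Phi)$. Let $n_r$ be the number of its vertices with exactly $r$ fixed edges,
and $y$ the total $x$-value of its free edges.
Each of the $n_2$ vertices with two fixed edges has one free edge.
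Let $\xi$ be the sum, over these vertices, of the value of that edge.
Counting incidences gives
\begin{equation}\label{eq:count}
2m=3n_0+2n_1+n_2,\qquad 2|\Phi|=n_1+2n_2+3n_3.
\end{equation}

\begin{lemma}\label{lem:lp}
For every proper piece we have $2y\ge2n_0+n_1+\xi$ and
$$\textstyle\beta(H,\Phi)\ \le\ 24n_0+15n_1+7n_2+\frac32\xi-3.$$
If the piece is linear, then the term $\frac32\xi$ can be omitted, $n_1$ is even, and $n_0+n_1\ge2$.
If it is not linear, then $n_3\ge1$ or $\xi\ge2$.
\end{lemma}

\prove
The free edges have value at least 2 at an isolated vertex, and at least 1 at a tip.
This yields the first inequality.

The blobs with one vertex have total weight $3n_0+n_1$.
Let $B$ be a larger blob, left by $r\le1$ fixed edges. Since the piece is proper, $B\ne V(H)$.
So the free edges leaving $B$ have value at least $2-r$.
All vertices of $B$ are saturated, so this value is counted in $\xi$.
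The weight of $B$ is at most $\frac32(2-r)$.
Hence $w(\Phi)\le3n_0+n_1+\frac32\xi$, and (\ref{eq:count}) gives the second inequality.

In a linear piece every blob is a single vertex, and every path with at least one edge has two tips.
If the piece is not linear and $n_3=0$, then some component is a circuit, and $\xi\ge2$.
\qedbox

\section{Approximation Algorithms}\label{sec:alg}

Both algorithms split the graph into pieces, apply Theorem~\ref{thm:main} to each proper piece, and
put the solutions together. It remains to verify (\ref{eq:piece}).
Throughout, $k$ is the cost of the solution computed for a proper piece.

\subsection{7/6-approximation for subcubic graphs}

\begin{theorem}\label{thm:76}
For every 2-edge-connected subcubic graph $G$, a 2ECSS with at most $\frac76\lp(G)-\frac13$ edges can be
found in polynomial time. The algorithm does not need to solve the LP.
\end{theorem}

\prove
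For the analysis, take $x$ as in Proposition~\ref{prop:box}.
By Lemma~\ref{lem:pieces} with $\gamma=\frac16$, it suffices to show $6k\le7y+2|\Phi|-2$ for every proper piece.
Let
$$\textstyle R\ :=\ 7n_0+\frac92n_1+2n_2-2.$$
By Lemma~\ref{lem:lp} and (\ref{eq:count}) we have $7y+2|\Phi|-2\ge R+3n_3+\frac72\xi$.

If the piece is linear, then $R$ is an integer. Theorem~\ref{thm:main} and Lemma~\ref{lem:lp} yield
$$\textstyle 7(6k-R)\ \le\ 2\beta(H,\Phi)-7R\ \le\ 8-n_0-\frac32n_1\ \le\ 6,$$
and therefore $6k\le R$.

Otherwise the same computation gives $7(6k-R)\le8+3\xi$.
Since $n_3\ge1$ or $\xi\ge2$, this is less than $7(3n_3+\frac72\xi)$.
\qedbox

\subsection{8/7-approximation for fractionally Hamiltonian graphs}

Here we run the algorithm on the support of an LP solution. The graph itself may have arbitrary degrees.

\begin{theorem}\label{thm:87}
Let $x$ be a fractional 2ECSS of a graph $G$ such that its support is subcubic, and for every vertex $v$
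$$\textstyle x(\delta(v))=2\quad\mbox{or}\quad x(\delta(v))\ge\frac94.$$
Given $x$, a 2ECSS with at most $\frac87x(E(G))-\frac27$ edges can be found in polynomial time.
\end{theorem}

\prove
Remove the edges of value zero. The remaining graph is subcubic, and it is 2-edge-connected because $x\le1$.
If a vertex of a proper piece has exactly two fixed edges, then its free edge has positive value,
and by the hypothesis this value is at least $\frac14$. Hence $n_2\le4\xi$.

By Lemma~\ref{lem:pieces} with $\gamma=\frac17$, it suffices to show $7k\le8y+2|\Phi|-2$. Let
$$R\ :=\ 8n_0+5n_1+2n_2-2.$$
By Lemma~\ref{lem:lp} and (\ref{eq:count}) we have $8y+2|\Phi|-2\ge R+3n_3+4\xi$.

A linear piece has no full vertex, so the inequality of Theorem~\ref{thm:main} is strict. Thus
$$3(7k-R)\ \le\ \beta(H,\Phi)-1-3R\ \le\ n_2+2.$$
If $n_2=0$, integrality implies $7k\le R$.
If $n_2\ge1$, then $n_2+2\le3n_2\le12\xi$, and so $7k\le R+4\xi$.

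For any other proper piece,
$3(7k-R)\le n_2+\frac32\xi+3\le\frac{11}{2}\xi+3$.
Since $n_3\ge1$ or $\xi\ge2$, this is less than $3(3n_3+4\xi)$.
\qedbox

The condition on the degrees holds if $2x$, $3x$, or $4x$ is integral.
It also holds if $x(E(G))=|V(G)|$, because then $x(\delta(v))=2$ for all $v$.
With Proposition~\ref{prop:box} we get:

\begin{corollary}\label{cor:ham}
Every fractionally Hamiltonian 2-edge-connected subcubic graph with $n$ vertices has a 2ECSS with at most
$\frac{8n-2}{7}$ edges, and one can be found in polynomial time.
\qedbox
\end{corollary}

This bound is attained. The following family is a version of the one by \cite{BFS16}.
Let $G_0$ consist of two vertices and two parallel edges.
To obtain $G_q$ from $G_{q-1}$, take a vertex $v$ of degree two.
Replace it by two triangles $a_1a_2a_3$ and $b_1b_2b_3$ and two paths $a_2c_2b_2$ and $a_3c_3b_3$.
Attach one edge of $v$ to $a_1$ and the other to $b_1$.
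Then $G_q$ has $n=7q+2$ vertices, $2q$ disjoint triangles, and $4q+2$ further edges.

Each of the further edges lies in a 2-cut, so it belongs to every 2ECSS.
Every vertex of a triangle needs a second edge, so every 2ECSS has at least two edges in each triangle.
Hence $\ec(G_q)\ge8q+2=\frac{8n-2}{7}$.

Let $x$ be $\frac12$ on the triangles and 1 elsewhere. It has total value $n$.
Feasibility is immediate for $G_0$ and $G_1$, and we continue by induction.
A cut of $G_q$ that does not split the eight new vertices is a cut of $G_{q-1}$.
A cut that does not split the remaining vertices is a cut of $G_1$.
A cut that splits both sets has value at least 1 inside each. Indeed, its two parts within either set
are each left by value at least 2, and the set itself is left by value 2.
Thus $G_q$ is fractionally Hamiltonian.

\section{Remarks on Integrality Ratios}

\begin{corollary}
The unit integrality ratio of the 2-edge-connected subcubic graphs is at least $\frac87$ and at most $\frac76$.
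For those that have an optimum fractional 2ECSS $x$ with $2x$, $3x$, or $4x$ integral, the supremum of
$\ec(G)/x(E(G))$ is exactly $\frac87$.
\end{corollary}

\prove
The upper bounds are Theorems~\ref{thm:76} and \ref{thm:87}. The graphs $G_q$ give the lower bounds.
\qedbox

The six-fifths conjecture is usually stated for connected graphs in which edges may be doubled.
In that setting both the optimum and the LP value are additive over the blocks
(Proposition~3 of \cite{SV14}), and a bridge contributes 2 to each.
So Theorem~\ref{thm:76} proves the conjecture, with $\frac76$ in place of $\frac65$, for unit weights on
all connected subcubic graphs. The same holds for every unweighted graph that has an optimum LP solution
with subcubic support.

\medskip
A 3-edge-connected cubic graph has the fractional 2ECSS that is $\frac23$ on every edge.
So Corollary~\ref{cor:ham} lowers the bound for these graphs from $\frac76n$ to $\frac{8n-2}{7}$.

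\medskip
The constants $\frac76$ and $\frac87$ differ because of the vertices counted by $n_2$.
In the proof of Theorem~\ref{thm:87} each of them must be paid for by the LP value of its free edge,
and this value might be positive but tiny.
We expect that the unit integrality ratio of subcubic graphs is exactly $\frac87$, but we have not proved this.
For larger degrees the method does not apply as it stands: our choice of the edge to delete
ignores $x$, and so it cannot avoid concentrating edges at a few vertices.

\end{document}
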